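# Order of the melting transition in the Flory model: long bonds and vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the melting of a single semiflexible polymer that fills a lattice. For the square lattice, Jacobsen and Kondev derived from field theory that melting is continuous, and proposed that vacancies make it first order. We go beyond their result in two directions. First, we *prove* that melting is first order, in every dimension $d\ge2$, if the chain may also use bonds of a large but finite range. The single-chain constraint is treated exactly, and the melting point and latent heat are found asymptotically. Second, within their field theory, we show that a small density of vacancies leaves melting on the square lattice *continuous*, and we obtain the exponents along the resulting critical line.

## I. Introduction

A long chain confined at high density must choose between conformational entropy and bending energy. Flory [1] modelled this competition by a lattice walk that visits every site once and pays an energy for each bend. His mean-field calculation gave a first order transition from a melt to a crystal of straight segments.

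The conclusion has long been disputed. Nagle [2] found that the same approximation fails for a solvable loop model, and Gujrati and Goldstein [3] proved that the crystal is never completely frozen. Simulations with vacancies [4] and a refined mean-field theory [6] supported a first order transition, whereas transfer matrices pointed to a continuous one [5]. Jacobsen and Kondev [7] then constructed a field theory for the square lattice. It gives a Kosterlitz-Thouless transition with central charge $c=-1$. They attributed the first order behavior in simulations to vacancies, and Aristoff and Radin [8] reported numerical support for this view. We know of no proof of the order of the transition for a single compact chain on a lattice of fixed dimension and coordination number.

Here we give such a proof. We keep the weights of Ref. [7] and raise the coordination number by admitting bonds of length up to $R$. For large finite $R$ there is a latent heat, even in two dimensions. We also return to $R=1$ and extend the continuous transition of Ref. [7] to positive vacancy density. This second result has the same status as theirs: it is a Coulomb gas derivation and is not rigorous.

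Existing proofs of first order transitions at large finite range use Pirogov-Sinai theory [9,12] or reflection positivity [10,11]. Neither applies directly here, since being a single chain is a non-local constraint. We borrow coarse graining from Ref. [9] and the strategy of excluding intermediate densities from Ref. [10]. The control of the pure phases comes instead from Shearer's entropy inequality [13], combined with surgery on the chain.

Section II defines the model and states the theorem. Sections III and IV estimate the weights of parts of a configuration, and Sec. V completes the proof. Vacancies are treated in Sec. VI. Two appendices contain the surgery and a topological lemma.

## II. Flory model with bonds of range $R$

### A. Definition of the model

Let $T$ be a cube of side $L$ in $\mathbb Z^d$, with free or periodic boundary conditions. Two sites may be bonded if their Euclidean distance is at most $R$. The coordination number is denoted by $z$. A polymer is a single cycle of bonds that visits every site exactly once.

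A site $x$ is *straight* if its neighbors along the chain are $x+e_i$ and $x-e_i$ for a unit vector $e_i$. Every other site is a *bend*. In particular, both ends of a bond longer than one are bends. For an adsorbed chain, such a bond may be pictured as a bridge that leaves the surface. With $s$ the number of straight sites, set

$$Z_L(w)=\sum_{\text{polymers}}w^{s},\qquad f(w)=\lim_{L\to\infty}L^{-d}\ln Z_L(w),\qquad w\ge1 .$$

For $d=2$ and $R=1$ this is the model of Ref. [7], with $w=w_{\rm X}$. The function $f$ is convex in $\ln w$. Its one-sided derivatives $\rho_\pm(w)$ with respect to $\ln w$ are the densities of straight sites.

### B. Phase diagram

**Theorem.** *For every $d\ge2$ there are constants $R_0$ and $C$ such that, for all $R\ge R_0$, the limit $f$ exists, is the same for both boundary conditions, and satisfies*

$$\big|f(w)-\max\{\ln(z/e),\ln w\}\big|\le CR^{-1/5}.$$

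*Moreover, $f$ is not differentiable at a point $w_c$ with $|ew_c/z-1|\le CR^{-1/5}$, where*

$$\rho_-(w_c)\le2\delta,\qquad \rho_+(w_c)\ge1-2\delta,\qquad \delta=(\ln R)^{-2d-2}.$$

The latent heat per monomer is thus almost the whole energy of a bend. The estimate on $f$ alone would allow a sharp crossover. The main task is to show that there is a true jump at fixed $R$.

## III. Coarse graining

### A. Scales and labels

Constants $C,c>0$ depend only on $d$. We take $R$ large, and then $L$ large. Put

$$K=\lfloor R^{1/4}\rfloor,\quad r=\Big\lfloor \frac R{2dK}\Big\rfloor,\quad \kappa=R^{-1/5},\quad \varepsilon=(\ln R)^{-2d},\quad \ell=\lceil\varepsilon^{-4}\rceil .$$

Thus $\delta=\varepsilon/(\ln R)^2$, and any positive power of $\kappa$ is negligible compared with any power of $\varepsilon$.

We use nested grids of *cells* of side $r$, *blocks* of side $Kr$, and *boxes* of side $\Lambda=\ell Kr$. Two cubes of a grid *touch* if they share at least a corner, and connectedness refers to this relation. We write $|U|$ for the number of sites in $U$, and set

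$$N=r^d,\qquad a=R\Lambda^{d-1}.$$

The *rim* of a box consists of its cells within distance $2R$ of its complement. It has at most $Ca$ sites. The existence of $f$ is shown in Appendix A, so we may take $T$ to be a torus whose side is a multiple of $2\Lambda$.

Let $M$ be the number of cells that can be reached by a bond from a given cell, itself included. Then $M\asymp K^d$ and $NM=z(1+O(1/K))$. Put $m=2N/M$. A pair of cells is *full* if all distances between their sites lie in $(1,R]$. All but $O(M/K)$ of the $M$ pairs at a given cell are full.

Give each site two distinguishable half-bonds, called *stubs*. A configuration is a pairing of the stubs that forms a polymer. The partition function becomes $\mathcal Z=2^{|T|}Z_L$, and we define

$$p(w)=|T|^{-1}\ln\mathcal Z(w),\qquad \phi(w)=\ln2+\max\{\ln(z/e),\ln w\}.$$

A stub on a unit bond is labelled by its direction. Any other stub is called *long*, and is labelled by the cell containing its partner. Let $n_{AA'}=n_{A'A}$ count the stubs in cell $A$ labelled $A'$, and let $y_A$ count the unit stubs at bends of $A$. With sums over the $M$ reachable cells, define

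$$t_A=\frac1{2N}\sum_{A'}n_{AA'},\qquad D_A=\sum_{A'}\frac{n_{AA'}}{2Nt_A}\ln\frac{n_{AA'}}{mt_A},$$

$$\Delta_A=t_AD_A-t_A\ln t_A+y_A/N .$$

Here $D_A=0$ if $t_A=0$. All three terms of $\Delta_A$ are non-negative. They will measure the local loss of free energy.

The distances of a cell from the ideal melt and the ideal crystal are

$$u_0(A)=\frac1{2N}\sum_{A'}|n_{AA'}-m|,\qquad u_1(A)=t_A+\frac{y_A}{2N}.$$

Note that $u_1(A)$ is the fraction of bends, and that $u_0(A)\le2$. For a union of cells $U$ we use the extensive quantities $\Delta[U]=N\sum_{A\subset U}\Delta_A$ and $u_\alpha[U]=N\sum_{A\subset U}u_\alpha(A)$.

Since $D_A$ is a relative entropy, Pinsker's inequality gives

$$\sum_{A'}|n_{AA'}-mt_A|\le2N\sqrt{2\Delta_A}.\tag{1}$$

Consequently

$$1-u_1(A)\le u_0(A)\le1-t_A+\sqrt{2\Delta_A},\qquad t_A\le u_1(A)\le t_A+\Delta_A.\tag{2}$$

### B. Weights of pieces

The *piece* $\xi=\omega_U$ of a configuration $\omega$ in a union of cells $U$ consists of all labels in $U$ and all bonds with both ends in $U$. Its weight is

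$$W_w(\xi)=w^{s(\xi)}\prod_{A\subset U,\ A'\not\subset U}\sqrt{n_{AA'}!}\,.$$

Given the labels, two distinct cells can be joined in at most $n_{AA'}!$ ways. Hence, for a partition of $T$ into sets $U_i$ and any families $\mathcal C_i$ of pieces,

$$\sum_{\omega:\ \omega_{U_i}\in\mathcal C_i\ \forall i}w^{s(\omega)}\le\prod_i\sum_{\xi\in\mathcal C_i}W_w(\xi).\tag{3}$$

**Lemma 1.** *For every union of cells $U$, the sum over all its pieces obeys*

$$\sum_\xi W_w(\xi)\,e^{\Delta[U]}\le e^{(\phi(w)+C\kappa)|U|}.$$

*Proof.* Fix the unit labels and the numbers $n_{AA'}$. The long stubs of $A$ can be labelled in $(2Nt_A)!/\prod_{A'}n_{AA'}!$ ways. The choices of long bonds and the factorials in $W_w$ together contribute at most $\prod_{A'}\sqrt{n_{AA'}!}$ per cell. For $A'=A$ this uses $(n-1)!!\le\sqrt{n!}$. By Stirling's formula, the logarithm of the resulting factor for $A$ is at most

$$Nt_A\big[\ln(2NM/e)+\ln t_A-D_A\big]+C\ln R .$$

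There are at most $(2N+1)^M\le e^{\kappa N}$ choices of the $n_{AA'}$ per cell.

To specify the unit labels, first list the unit bonds crossing the faces of each cell. This gives at most $2^{2dr^{d-1}}\le e^{\kappa N}$ choices per cell. Then list the unit stubs at bends, with their directions. Following each lattice line now identifies the straight sites. Each of them has two stub orderings and so contributes $2w\le e^\phi$.

The cell $A$ has $N-Nt_A-y_A/2$ straight sites. After multiplication by $e^{N\Delta_A}$, it therefore contributes at most $e^{(\phi+C\kappa)N}e^{(1-\phi/2)y_A}$. The sum over the unit stubs at bends gives a factor $(1+2de^{1-\phi/2})^{2N}\le e^{\kappa N}$. ∎

### C. Bulk free energy

A *partial pairing* joins some stubs by bonds of length at most $R$ and leaves the others *free*. Self-loops and double bonds are allowed and count as cycles. We write $H$ for Shannon entropy. The following lemma is proved in Appendix A.

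**Lemma 2.** *Let $S$ be a fixed union of cells. Let $X$ be a random partial pairing with $Y$ cycles and $J$ free stubs. Suppose that all free stubs lie in $S$, with an even number in each component. Then $X$ can be modified into a complete pairing in which sites connected in $X$ remain connected, and each component of $S$ lies on one cycle. If the outcome is always a single cycle, then*

$$\ln\mathcal Z(w)\ge H(X)+\mathbb E s(X)\ln w-C\ln(Rw)\,\mathbb E\big(J+Y+|S|/N\big).\tag{4}$$

We shall often join two sets of $n$ free stubs by a uniformly random bijection. This creates at most $1+\ln n$ cycles on average. Indeed, if the bonds are drawn one at a time, at most one of the remaining partners closes a cycle.

In each cell, assign $\lfloor m\rfloor$ randomly chosen stubs to each full partner cell, and join each full pair by a random bijection. Per cell this leaves $O(N/K)$ free stubs and creates $O(M\ln R)$ cycles on average. The entropy per cell is

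$$2N\ln(2N/e)-N\ln(m/e)+O(\kappa N)=N\ln(2z/e)+O(\kappa N).$$

Lemma 2 with $S=T$ gives $p(w)\ge p(1)\ge\ln(2z/e)-C\kappa$. A polymer folded back and forth has $O(L^{d-1})$ bends, which gives $p(w)\ge\ln(2w)-\kappa$ for large $L$. Combining these bounds with Lemma 1,

$$|p(w)-\phi(w)|\le C\kappa,\qquad \mathbb E_w\,e^{\Delta[T]}\le e^{C\kappa|T|},\tag{5}$$

for large $L$, uniformly on bounded sets of $w$. This proves the estimate on $f$ in the theorem.

### D. Local phases

Let $Q^+$ be the union of a box $Q$ and the boxes touching it. Call $Q$ *hot* if $\Delta[Q]>\varepsilon a$. Call it *bad* if $Q^+$ contains a hot box, and *calm* otherwise.

**Lemma 3.** *Every calm box has a type $\alpha\in\{0,1\}$ such that $u_\alpha[Q^+]\le\eta\Lambda^d$, where $\eta=C\varepsilon^{d/(d-1)}=o(\delta)$. Touching calm boxes have the same type.*

*Proof.* Let $t_B$ and $\Delta_B$ be averages over the cells of a block $B$. If two blocks $B,B'$ coincide or share a face, all their cells can reach one another. By the symmetry of $n_{AA'}$,

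$$m|t_A-t_{A'}|\le|n_{AA'}-mt_A|+|n_{A'A}-mt_{A'}|.$$

Also $t_A(1-t_{A'})\le\sqrt{\Delta_A}+|t_A-t_{A'}|$, because $t(1-t)\le\min\{1,-t\ln t\}$. Averaging over $A\subset B$ and $A'\subset B'$, and using Eq. (1), we find

$$t_B(1-t_{B'})\le C\sqrt{\Delta_B+\Delta_{B'}}.$$

Thus $t_B$ is within $C\sqrt{\Delta_B}$ of $0$ or $1$. Furthermore, $t_B>\frac12\ge t_{B'}$ forces $\Delta_B+\Delta_{B'}\ge c$.

For calm $Q$ we have $\sum_{B\subset Q^+}\Delta_B\le C\varepsilon\ell^{d-1}$. The set of blocks with $t_B>\frac12$ therefore has at most $C\varepsilon\ell^{d-1}$ boundary faces inside $Q^+$. When $b$ faces divide a discrete cube, the smaller part has at most $Cb^{d/(d-1)}$ elements [18]. So either this set or its complement occupies a fraction at most $C\varepsilon^{d/(d-1)}$ of $Q^+$.

The averages of $\Delta_A$, $\sqrt{\Delta_A}$ and $\sqrt{\Delta_B}$ over $Q^+$ are at most $C\ell^{-1/2}\le C\varepsilon^2$. Equation (2) now gives the first assertion. Uniqueness of the type and the second assertion follow from $u_0+u_1\ge1$. ∎

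## IV. Domains of a pure phase

The error in Lemma 1 is proportional to the volume, so it would swamp the cost of the interface around a large domain. We need a bound that involves the exact $p$ and has only a small surface error.

### A. Reference states

The mean density of straight sites on $T$ is continuous and increasing in $w$. By Eq. (5) and convexity, it is at most $C\kappa$ at $w=z/e^2$ and at least $1-C\kappa$ at $w=z$. Choose $w_0<w_1$ between these values, depending on $L$, at which it equals $\delta$ and $1-\delta$ respectively.

By Jensen's inequality and Eq. (5), $\mathbb E\Delta_A\le C\kappa$. Equation (2) then gives

$$\mathbb E_{w_\alpha}u_\alpha(A)\le2\delta,\qquad\alpha=0,1.\tag{6}$$

**Lemma 4.** *Let $\omega$ have the Gibbs distribution at $w$. For every union of cells $U$,*

$$\Phi(U):=H(\omega_U)+\mathbb E\ln W_w(\omega_U)\ge p(w)|U|.$$

*Proof.* For each pair of distinct cells, number the long bonds between them in uniformly random order. Let $\sigma_A$ record the labels in $A$, the bonds inside $A$, and the numbers received by the stubs of $A$. The family $\sigma_U$ determines $\omega_U$. Given $\omega_U$, it has additional entropy $\ln n_{AA'}!$ for each pair of distinct cells with at least one member in $U$. Therefore

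$$\Phi(U)=H(\sigma_U)+\mathbb E\Big[s(\omega_U)\ln w-\frac12\sum_{A\subset U}\sum_{A'\ne A}\ln n_{AA'}!\Big].$$

By translation invariance the second term is proportional to $|U|$. Shearer's inequality [13] states that $\sum_iH(\sigma_{U_i})\ge qH(\sigma_T)$ if the sets $U_i$ cover every cell $q$ times. Applied to all translates of $U$ by cell vectors, it gives $H(\sigma_U)\ge H(\sigma_T)|U|/|T|$. Finally, $\Phi(T)=\ln\mathcal Z$. ∎

### B. Inserting a domain

Let $U\ne T$ be a union of boxes, from a grid that may be shifted by a cell vector. Let $\partial U$ be the set of its boxes that touch the complement.

**Lemma 5.** *Suppose that $\partial U$ has at most $3^dk$ boxes. Let $\mathcal C$ be a family of pieces in $U$, each satisfying*

$$\sum_{Q\in\partial U}u_\alpha[\operatorname{rim}Q]\le\delta ak.\tag{7}$$

*Then*

$$\sum_{\xi\in\mathcal C}W_{w_\alpha}(\xi)\le\exp\big(p(w_\alpha)|U|+C\delta ak\ln R\big).$$

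*Proof.* We may assume that $U$ and $\mathcal C$ are non-empty. Draw $\xi\in\mathcal C$ with probability proportional to $W_{w_\alpha}$, and let $\omega$ be any configuration with $\omega_U=\xi$. Independently draw $\omega'$ from the Gibbs distribution at $w_\alpha$, and let $\xi'$ be its piece in $T\setminus U$.

*Gluing.* Keep the bonds of both pieces. For a full pair of cells on opposite sides of the boundary, let $n$ and $n'$ be the counts prescribed by $\xi$ and $\xi'$. Join the first $\min(n,n')$ of the corresponding stubs on each side by a uniformly random bijection. Call the result $X$.

Let $S$ be the union of all boxes that touch a box on the other side of the boundary. All free stubs lie in $S$. At most $Cak/R$ of them are unit stubs.

For $\alpha=1$, the long free stubs are bounded by twice the number of bends in the rims. For $\alpha=0$, a full pair leaves $|n-n'|\le|n-m|+|n'-m|$ free stubs. Each of the other $O(M/K)$ pairs at a cell leaves at most $2m+|n-m|+|n'-m|$. In both cases Eqs. (6) and (7) give $\mathbb EJ\le C\delta ak$.

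Neither piece contains a cycle, so $\mathbb EY\le C(ak/N)M\ln R\le\kappa ak$.

*Parity.* Call a component $S_j$ of $S$ *large* if it has at least $L/(4\Lambda)$ boxes. Join all large components by paths of boxes. This multiplies $|S|$ by at most a constant, so the enlarged set satisfies $|S|/N\le\kappa ak$.

For any other component $S_j$, consider the touching pairs of its boxes that lie on opposite sides of the boundary. A triple of mutually touching boxes contains zero or two such pairs. By Lemma 7 of Appendix B, they are exactly the pairs separated by some union of boxes $I_j$.

Both $\omega$ and $\omega'$ cross the boundary of $I_j$ an even number of times. Hence $S_j$ has an even number of free stubs. The total number is even, so the same holds for the union of the large components. We can therefore complete $X$ by Lemma 2.

*Connectedness.* Suppose that the completion has several cycles. Choose one that avoids the large components, and let $F$ be its set of sites. Each $S_j$ lies inside $F$ or outside it. Let $I$ be the symmetric difference of the sets $I_j$ with $S_j\subset F$.

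No bond of $\omega$ leaves the set $(F\cap U)\triangle I$. Indeed, a bond with both ends in $U$ belongs to $X$, so it leaves neither $F\cap U$ nor $I$. A bond with both ends outside $U$ also leaves neither. A bond crossing the boundary at $S_j$ leaves both sets if $S_j\subset F$, and neither otherwise.

Since $\omega$ is a single cycle, $(F\cap U)\triangle I$ is empty or equal to $T$. Using $\omega'$, the same is true of $(F\setminus U)\triangle I$. The symmetric difference of these two sets is $F$, a contradiction. So the completion is a polymer.

*Entropy.* The pieces $\xi,\xi'$ and the bijections can be recovered from $X$ and the labels of its free stubs. Hence

$$H(X)\ge H(\xi)+H(\xi')+\mathbb E\sum\ln\big(\min(n,n')!\big)-C\ln R\;\mathbb EJ ,$$

where the sum runs over the glued pairs. Replacing it by $\sum\frac12\ln(n!\,n'!)$ over all pairs across the boundary costs at most $CJ\ln R$. Also $s(X)\ge s(\xi)+s(\xi')-J$. Since $w_\alpha\le z$, Eq. (4) yields

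$$p(w_\alpha)|T|\ge\ln\sum_{\xi\in\mathcal C}W_{w_\alpha}(\xi)+\Phi(T\setminus U)-C\delta ak\ln R.$$

Lemma 4 completes the proof. ∎

Now let $w\in[w_0,w_1]$, and suppose that the pieces also satisfy

$$s(\xi)\le\delta|U|\quad(\alpha=0),\qquad s(\xi)\ge(1-\delta)|U|\quad(\alpha=1).\tag{8}$$

On this interval, the slope of $p$ against $\ln w$ lies in $[\delta,1-\delta]$. So $W_w(\xi)e^{-p(w)|U|}$ can only decrease as $w$ moves from $w_\alpha$ into the interval. It follows that

$$\sum_{\xi\in\mathcal C}W_w(\xi)\le\exp\big(p(w)|U|+C\delta ak\ln R\big).\tag{9}$$

## V. The melting transition

### A. Exclusion of intermediate densities

**Lemma 6.** *For $w\in[w_0,w_1]$ and large $L$, the event $2\delta\le s/|T|\le1-2\delta$ has probability at most $\frac12$.*

*Proof.* Let $V$ be the number of boxes. By Eq. (5) and Markov's inequality, $\Delta[T]\le C\kappa|T|$ except with probability $e^{-\kappa|T|}$. In that case at most $C\kappa\ell V/\varepsilon\le\kappa^{1/2}V$ boxes are bad. Consider such a configuration belonging to the event.

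*Choice of contours.* A *contour* is a connected component of bad boxes. Its *width* is the side, counted in boxes, of the smallest cube containing it. Let $k_j$ be the number of boxes in contours of width at least $j$. Let $D$ be the smallest $j\ge1$ with $k_j>Ve^{-j}$, or $D=\infty$ if there is none.

Contours of width less than $D$ are called *small*. Their widths are at most $\ln V$, and their enclosing cubes cover at most

$$V\sum_jj^d\min\{e^{-j},\kappa^{1/2}\}\le C\kappa^{1/4}V\tag{10}$$

boxes. Let $\Gamma$ be the union of the other contours, and $k$ its number of boxes.

*Erasing the small contours.* Let $\chi$ equal the type on calm boxes and $0$ on bad ones. By Lemma 3, a touching pair on which $\chi$ differs meets exactly one contour. Let $E_\gamma$ be the set of such pairs that meet the contour $\gamma$. All bad boxes in a mutually touching triple belong to one contour, so every such triple contains an even number of pairs from $E_\gamma$.

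For small $\gamma$, Lemma 7 gives a set $I_\gamma$ inside the enclosing cube whose boundary is $E_\gamma$. Define

$$\chi'=\chi+\sum_{\gamma\ \rm small}\mathbf 1_{I_\gamma}\pmod 2,$$

and let $U_\alpha$ be the union of the boxes outside $\Gamma$ with $\chi'=\alpha$. The function $\chi'$ changes only across pairs meeting $\Gamma$. Thus $U_0$ and $U_1$ do not touch, and $\partial U_\alpha$ has at most $3^dk$ boxes.

For small $\gamma$, the function $\mathbf 1_{I_\gamma}$ is constant on any contour of $\Gamma$ together with the boxes touching it. The constant is zero, because that contour is too wide to fit in the cube of $\gamma$. Hence every box of $\partial U_\alpha$ is calm and of type $\alpha$. The same is true of every box of $U_\alpha$ not counted in Eq. (10).

By Eq. (2), the fraction of straight sites in a calm box of type $\alpha$ is within $\eta$ of $\alpha$. The assumed density therefore forces $|U_0|,|U_1|\ge\delta|T|$. In particular $\Gamma$ is non-empty, so $D<\infty$ and $k>Ve^{-D}$.

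*Placing the cuts.* Shift $\Gamma$, $U_0$ and $U_1$ by a common cell vector $v\in[0,\Lambda)^d$. Every hot box of $\Gamma$ remains inside $\Gamma+v$. So

$$\Delta[\Gamma+v]\ge3^{-d}\varepsilon ak.\tag{11}$$

Since $Q+v\subset Q^+$, Lemma 3 and Eq. (10) give

$$u_\alpha[U_\alpha+v]\le\eta|U_\alpha|+C\kappa^{1/4}|T|\le\delta|U_\alpha|.$$

This implies Eq. (8) for both shifted sets.

A given cell lies in the rim of $Q+v$ for at most a fraction $Ca/\Lambda^d$ of the shifts. For $Q\in\partial U_\alpha$, the average of $u_\alpha[\operatorname{rim}(Q+v)]$ over $v$ is therefore at most $C\eta a$. As $\eta=o(\delta)$, some $v$ satisfies Eq. (7) for both values of $\alpha$.

*Summation.* Fix $\Gamma,U_0,U_1$ and $v$. Factorize by Eq. (3). Bound the two domains by Eq. (9), and bound $\Gamma+v$ by Lemma 1 with Eqs. (5) and (11). The terms containing $p(w)$ add up to exactly $\ln\mathcal Z(w)$. Hence the probability that Eqs. (7), (8) and (11) all hold is at most

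$$\exp\big[-ak\,(3^{-d}\varepsilon-C\kappa\ell-C\delta\ln R)\big]\le e^{-c\varepsilon ak}.$$

It remains to count. For given $k$ and $D\le k$, the set $\Gamma$ has at most $k/D$ components. One box from each can be chosen in at most

$$(eVD/k)^{k/D}\le(eDe^D)^{k/D}\le C^k$$

ways, where we used $k>Ve^{-D}$. The shapes of the components, the value of $D$, and the types of the components of the complement give another factor $C^k$. There are $(\ell K)^d$ shifts. The probability of the event is therefore at most

$$e^{-\kappa|T|}+(\ell K)^d\sum_{k\ge1}C^ke^{-c\varepsilon ak}.$$

This is less than $\frac12$, because $\varepsilon a\ge R$. ∎

### B. Proof of the theorem

Suppose that $f$ is differentiable at some $w$, with density $\rho\in(2\delta,1-2\delta)$. By convexity, the mean density on $T$ converges to $\rho$, so $w\in[w_0,w_1]$ for large $L$. By the exponential Chebyshev inequality, $s/|T|$ also converges to $\rho$ in probability. This contradicts Lemma 6.

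The density is monotone, and by Eq. (5) it passes from below $C\kappa$ to above $1-C\kappa$. Points of differentiability are dense. The density must therefore jump across the whole interval $(2\delta,1-2\delta)$ at one point $w_c$.

Finally, if $|\ln(ew/z)|=x>0$, then Eq. (5) and convexity put both $\rho_\pm(w)$ within $C\kappa/x$ of the same value, $0$ or $1$. The jump thus requires $|\ln(ew_c/z)|\le C\kappa$. ∎

## VI. Vacancies on the square lattice

We now take $d=2$ and $R=1$, and allow empty sites with fugacity $\zeta$. This section assumes the field theory of Ref. [7] and is independent of the theorem. The mechanism is Kadanoff's multicritical point [14,15], which also governs interacting dimers with monomers [16]. What we add is its application to the polymer and the resulting chain exponents.

### A. Effective field theory

We use the following results of Ref. [7].

- One height component, $h$, is a free field of stiffness $K_{22}$. The other two have stiffnesses fixed by the loop weights, and contribute $-2$ to the central charge.
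- The operator $e^{ikh}$ has dimension $k^2/4\pi K_{22}$. A dislocation of charge $q$ in $h$ has dimension $K_{22}q^2/4\pi$.
- Crystallization is driven by $\cos2\pi h$ and occurs at $K_{22}=\pi/2$.
- A vacancy is a dislocation of charge $\pm4$ in $h$ alone. A chain end is a dislocation of charge $\pm2$, multiplied by an operator of dimension $-3/16$ in the other two components.

Successive minima of the locking potential are the horizontal and vertical crystals, so the orientational order parameter is $\cos\pi h$. The sign of a dislocation depends on the sublattice. If $e^{\pm i\vartheta}$ inserts charge $\pm2$, a chain end averaged over sublattices contains $\cos\vartheta$, and vacancies add a term proportional to $\zeta\cos2\vartheta$ to the action.

At $K_{22}=\pi/2$ this term has dimension $2$. Vacancies are relevant in the compact melt, but they are only *marginal* at the melting point.

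### B. Renormalization flow

Let $g_e$ and $g_m\propto\zeta$ be the suitably normalized amplitudes of the two cosines. Put $g_{1,2}=g_e\pm g_m$ and $g_3=\pi/K_{22}-2$. The Coulomb gas flow equations [14] read

$$\dot g_1=-g_2g_3,\qquad\dot g_2=-g_3g_1,\qquad\dot g_3=-g_1g_2 .$$

They conserve the differences $g_i^2-g_j^2$. The compact melting point lies on the ray $g_1=g_2=g_3>0$, which flows to the origin. For small $\zeta$ we may therefore start at weak coupling, with $g_1>g_2>0$.

If $g_3<g_2$, then $g_3$ changes sign and $g_e$ grows, giving the crystal. If $g_3>g_2$, then $g_2$ changes sign and $g_m$ grows, giving the isotropic dense polymer. On the boundary $g_3=g_2$, the flow stays at weak coupling. It ends at the fixed point

$$g_2=g_3=0,\qquad g_1^*=2\sqrt{g_eg_m},$$

where $g_e$ and $g_m$ take their initial values. Near this point, $g_3-g_2$ grows at the rate $g_1^*$. The transition is therefore continuous, and the orientational correlation length has exponent

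$$\nu_t\simeq1/g_1^*\propto\zeta^{-1/2}\qquad(\zeta\to0).\tag{12}$$

The singular part of the free energy scales as $|w-w_c(\zeta)|^{2\nu_t}$, so there is no latent heat.

### C. Scaling dimensions

At $K_{22}=\pi/2$ the field $h$ is the $SU(2)_1$ theory, and the $g_i$ couple the three components of its left and right currents [15]. Permutations of the $g_i$ are implemented by $SU(2)$ rotations. The critical plane $g_2=g_3$ is thus equivalent, to all orders, to the Gaussian plane $g_1=g_2$.

On the Gaussian plane the relevant perturbation is $\pm\cos2\vartheta$. The order parameters of the two phases it produces are $\cos\vartheta$ and $\sin\vartheta$, and each has one quarter of its dimension. After the rotation, the relevant perturbation has dimension $2-1/\nu_t$, and the two order parameters are $\cos\pi h$ and $\cos\vartheta$. Both therefore have dimension $\frac12-\frac1{4\nu_t}$. Along the melting line we obtain

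$$c=-1,\qquad\beta=\frac{2\nu_t-1}4,\qquad x_{1,1}=\frac5{16}-\frac1{4\nu_t},\qquad\theta=-\frac58+\frac1{2\nu_t}.\tag{13}$$

Here $\beta$ is the exponent of the orientational order, $x_{1,1}$ is the dimension of a chain end, and $\theta=-2x_{1,1}$ is the cyclization exponent. The values $5/16$ and $-5/8$ of Ref. [7] are recovered at the endpoint $\zeta=0$.

There is an exact check at unit loop weights. Giving weight $\zeta$ to both vacancies and doubly visited sites produces the eight-vertex model with weights $(1,1,w,\zeta)$, and the same perturbation of $h$. Its transition at $w=2+\zeta$ is continuous, with [17]

$$\nu_t=\frac{\pi}{2\mu},\qquad \beta=\frac{\pi-\mu}{4\mu},\qquad \tan^2\frac\mu2=w\zeta .$$

These agree with Eq. (12) and with the formula for $\beta$ in Eq. (13).

## VII. Discussion

### A. Role of the coordination number

The theorem shows that a single compact chain can melt discontinuously, as Flory proposed, without vacancies or attractive interactions. The continuous transition of Ref. [7] is therefore not a consequence of dimension and compactness alone.

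The theorem has three limits. It requires large $R$, and we have not estimated $R_0$. It uses our convention that long bonds always end at bends. It identifies the crystal by its density of straight sites, and does not establish orientational long-range order.

### B. Role of vacancies

According to Sec. VI, a few vacancies turn the Kosterlitz-Thouless point into a critical line with continuously varying exponents, contrary to the first order scenario suggested in Ref. [7]. This is compatible with the discontinuity reported in Ref. [8], which was observed for $w$ between about $3.3$ and $4.5$, far from the compact melting point $w\approx1.92$. If those observations reflect the infinite system, the order changes somewhere along the melting line. Locating that point remains open.

## Appendix A: Surgery on the chain

The following proof also applies with free boundaries, and to rectangular cells with sides between $r$ and $2r$.

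*Proof of Lemma 2.* We first remove the free stubs. Call a cell odd if it contains an odd number of them. Each component of $S$ has an even number of odd cells. A spanning tree of the component therefore contains a set of edges whose odd-degree vertices are exactly those cells.

For each such edge, join a free stub of one cell to a free stub of the other. If a cell has no free stub, first delete two bonds that lead from it to a common cell. Such bonds exist since $N\gg K^d$, and deleting them changes no parity. Finally, pair the remaining free stubs within each cell. So far $O(J+|S|/N)$ bonds have changed, and there are $O(Y+J+|S|/N)$ cycles.

Next we merge cycles. Let $S^+$ be the set of sites within sup-distance $R$ of $S$. Suppose that nearest neighbors $x,y\in S^+$ lie on different cycles, and choose bonds $xx'$ and $yy'$. Let $A$ and $A'$ be the cells nearest to $(3x+x')/4$ and $(3y+y')/4$.

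Orient all cycles. Among the bonds starting in $A$, other than those just chosen, two end in a common cell. Call them $i\to i'$ and $j\to j'$, and replace them by $ij$ and $i'j'$. This standard exchange either merges two cycles or reverses part of one. It creates a bond $b$ inside $A$. Create a bond $b'$ inside $A'$ in the same way, without disturbing $b$.

If no merger has occurred, two consecutive bonds in the list $xx',b,b',yy'$ lie on different cycles. Their four ends are within distance $R$ of one another, so exchanging ends merges these cycles. In all cases a bounded number of changes reduces the number of cycles. Repeat until each nearest-neighbor component of $S^+$ lies on one cycle.

Every bond deleted in the first stage had both ends in one component of $S^+$, and the second stage never separates sites. This proves the assertions about connectedness.

In total $O(J+Y+|S|/N)$ bonds have changed. They all belong to a fixed set of at most $R^C|S|/N$ pairs of stubs. A random subset of an $n$-element set, with mean size $j$, has entropy at most $j\ln\lambda+n/\lambda$ for any $\lambda\ge1$. Taking $\lambda=R^C$, the set of changed bonds has entropy at most $C\ln R\;\mathbb E(J+Y+|S|/N)$.

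This set and the outcome $\omega$ determine $X$. Each changed bond destroys at most two straight sites. Equation (4) now follows from the Gibbs inequality $\ln\mathcal Z\ge H(\omega)+\mathbb Es(\omega)\ln w$. ∎

*Existence of $f$.* Fix $R$ and $w$. Take a Gibbs configuration of side $L$, with either boundary condition, and delete any bonds that wrap around. This loses $O(L^{d-1})$ in entropy and energy. Pack independent copies into a system of side $L'\gg L$, again with either boundary condition, and leave the stubs of the remaining sites free.

Let $S$ consist of the cells within distance $2R$ of the seams or the remaining sites. This set is connected, so Lemma 2 gives

$$p_{L'}\ge p_L-O(1/L+L/L').$$

Letting $L'\to\infty$ and then $L\to\infty$ shows that both boundary conditions have the same limit.

## Appendix B: A topological lemma

**Lemma 7.** *Let $E$ be a set of touching pairs of boxes. Suppose that every mutually touching triple contains an even number of pairs from $E$, and that every pair in $E$ meets a cube $G$ of side less than $L/2$. Then $E$ is the set of touching pairs separated by some union of boxes $I\subset G$.*

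*Proof.* Consider a closed path of boxes. Replacing one side of a triple by the other two does not change the parity of the number of its steps in $E$. Since $d\ge2$, such moves can push the path off $G$, after which it has no step in $E$. Every closed path therefore has even parity.

Let $I$ be the set of boxes reached by a path of odd parity from a fixed box outside $G$. The pairs it separates are exactly those of $E$. The complement of $G$ is connected and contains no pair from $E$, so $I\subset G$. ∎
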